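# Sharp and integral Mumford relations for moduli of vector bundles on a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Earl and Kirwan proved that their generalised Mumford relations are complete in the rational cohomology of the moduli space of stable bundles of coprime rank $n$ and degree $d$. We remove the coprimality hypothesis, prove completeness over the integers, and show that a single degree of test bundle suffices in each rank. Rationally, the relation ideal is generated by the Künneth components of $n-1$ explicit Chern classes, which can be built from test bundles of rank at most $n/2$. We prove matching lower bounds.

## 1. Introduction

Let $C$ be a smooth projective complex curve of genus $g\ge2$. Fix $n\ge 2$ and $d\in\mathbb Z$, and put $\mu=d/n$. Let $\mathcal B_{k,e}$ be the stack of vector bundles on $C$ of type $(k,e)$, meaning rank $k$ and degree $e$. Write $\mathcal B=\mathcal B_{n,d}$. With coefficients in $\mathbb Z$ or $\mathbb Q$, put
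$$A=H^*(\mathcal B),\qquad I=\ker\big(A\to H^*(\mathcal B^{ss})\big).$$
Atiyah and Bott [AB] described $A$ and showed that $H^*(\mathcal B^{ss})=A/I$. If $n$ and $d$ are coprime, then $\mathcal B^{ss}\cong \mathcal M(n,d)\times B\mathbb G_m$, and the cohomology of the moduli space $\mathcal M(n,d)$ is the quotient of $A/I$ by one normalisation relation [EK, §1]. The problem is to find generators of $I$.

Call a type $(k,e)$, or a subsheaf of that type, *destabilising* if $0<k<n$ and $e>k\mu$. The least destabilising degree in rank $k$ is
$$e_k=\lfloor k\mu\rfloor+1 .$$
Let $F$ and $E$ be the universal bundles of $\mathcal B_{k,e}$ and $\mathcal B$, and let $\pi_!$ be the derived pushforward along $C$. For $(k,e)$ destabilising, $-\pi_!(F^\vee\otimes E)$ restricts on $\mathcal B^{ss}_{k,e}\times\mathcal B^{ss}$ to a vector bundle of rank
$$R(k,e)=nk(g-1)+ne-kd .$$
So for $j\ge1$ we obtain an ideal of *generalised Mumford relations*, generated by slant products:
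$$J(k,e,j)=\Big\langle\, c_{R(k,e)+j}\big(-\pi_!(F^\vee\otimes E)\big)\backslash\gamma\ :\ \gamma\in H_*(\mathcal B^{ss}_{k,e})\Big\rangle\subset I .$$
A superscript $\vee$ denotes the same construction for $E^\vee$, which has type $(n,-d)$. Thus $J^\vee(k,e,j)\subset I$ is defined for $e\ge e_k^\vee=\lfloor-k\mu\rfloor+1$. Over $\mathbb Q$ these ideals increase with $j$ (Lemma 2.1).

### Known results

The following results are all over $\mathbb Q$, for coprime $n$ and $d$.

* For $n=2$, Mumford conjectured that the relations with $k=1$ are complete, and Kirwan proved this [Ki]. The ring was described explicitly in [Ba, KN, ST, Z]; see also [LMP]. Earl [E2] showed that the first vanishing Chern class suffices.
* For $n=3$, Earl [E1] proved that the Mumford and dual Mumford relations, which correspond to $k=1$, are complete.
* For general $n$, Earl and Kirwan [EK, Theorem 2.1] proved
$$I=\sum_{k=1}^{n-1}\ \sum_{e=e_k}^{e_k+k-1}\ \sum_{j=1}^{2nk-1}J(k,e,j).\tag{1}$$

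To my knowledge, (1) is still the best result in general rank. It is the one quoted in the recent papers [LMP, SZ].

### New results

**Theorem A.** *Let $n\geq2$ and $d$ be arbitrary, not necessarily coprime, and let $0\le m\le n-1$.*

*(i) With rational coefficients,*
$$I=\sum_{k=1}^{m}J(k,e_k,n-k)+\sum_{k=1}^{n-1-m}J^\vee(k,e_k^\vee,n-k).$$

*(ii) With integer coefficients,*
$$I=\sum_{k=1}^{m}\sum_{j\ge1}J(k,e_k,j)+\sum_{k=1}^{n-1-m}\sum_{j\ge1}J^\vee(k,e_k^\vee,j).$$

For $m=n-1$, part (i) replaces the $k$ degrees in (1) by one, and the bound $2nk-1$ by $n-k$. Since $A/I$ is torsion-free, part (ii) gives completeness over every commutative coefficient ring, in particular over $\mathbb F_p$.

The next theorem shows that the degree $e_k$ and the bound $n-k$ cannot be improved in the statement of Theorem A. For $0<k<n$, let $\Sigma_k$ be the sum of

* all $J(k',e,j)$ with $k'\le k$ and $(k',e)\ne(k,e_k)$, and
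* all $J^\vee(k',e,j)$ with $k'\le n-1-k$.

**Theorem B.**

*(i) Over $\mathbb Q$, $\Sigma_k\ne I$.*

*(ii) Over $\mathbb Q$, if $g\ge3$, then $\Sigma_k+J(k,e_k,j)=I$ if and only if $j\ge n-k$.*

*(iii) Over $\mathbb Z$, if $n$ and $d$ are coprime, then $I$ is not generated in bounded degree. So no bound on $j$ is possible in Theorem A(ii), and (1) is false over $\mathbb Z$.*

**Corollary C.** *Over $\mathbb Q$, the ideals $J(k,e,j)$ and $J^\vee(k,e,j)$ with $k\le s$ generate $I$ if and only if $s\ge\lfloor n/2\rfloor$. In particular, line bundles suffice exactly when $n\le3$. The ideal $I$ is generated in cohomological degrees at most $n^2(g-1)+3n$.*

*Proof.* For sufficiency, take $m=\lfloor n/2\rfloor$ in Theorem A(i). If $s<\lfloor n/2\rfloor$, all the ideals in question lie in $\Sigma_{s+1}$. Finally, for $k\le n/2$ we have
$$2\big(R(k,e_k)+n-k\big)\le 2nk(g-1)+4n-2k\le n^2(g-1)+3n,$$
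and likewise for the dual relations. ∎

For comparison, the Chern classes in (1) reach cohomological degree about $2n(n-1)(g+2)$. We do not claim that the individual Künneth components in Theorem A(i) form a minimal generating set.

### Method

We first describe $I$ by pushforwards from relative Quot schemes (§3). This is a curve analogue of the tautological presentation of Franzen and Reineke for quivers [FR, Theorem 8.1], and it uses the coarse stratification of [EK, §3].

The main new step is Proposition 4.1: every relation coming from subsheaves of degree $e+1$ is *decomposable* in terms of relations from degree $e$. Its proof uses Hecke correspondences of the kind studied in [MN, JL], and a variant of the Chern filtration of [LMP].

In §5 we compare the pushforwards with Chern classes. As in [EK], parabolic bundles handle non-coprime test bundles. We make the comparison with algebraic cycles, so it holds integrally.

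## 2. Preliminaries

Fix $o\in C$, and let $\omega\in H^2(C)$ be its class. Coefficients are $\mathbb Z$ or $\mathbb Q$ unless specified, and evident pullbacks are omitted. We use Gysin maps for representable proper morphisms of smooth stacks.

We need two facts from [AB].

**(AB1)** [AB, §2, especially Theorem 2.15 and Proposition 2.20]. The ring $H^*(\mathcal B_{k,e};\mathbb Z)$ is free of finite rank in each degree. It is generated by the Künneth components of the $c_i(F)$ and by the $c_i(\pi_!F)$. Over $\mathbb Q$ it is the free graded-commutative algebra on the positive-degree Künneth components of $c_1(F),\dots,c_k(F)$.

**(AB2)** [AB, §§7, 13]. The Harder–Narasimhan stratification is perfect over $\mathbb Q$ and over every $\mathbb F_p$. It has finitely many strata of each codimension. Consequently, if $\mathcal U\subset\mathcal B_{k,e}$ is an open union of strata, then $H^*(\mathcal U;\mathbb Z)$ is torsion-free and $H^*(\mathcal B_{k,e};\mathbb Z)$ surjects onto it.

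For $0<k<n$, let $\mathcal Q_{k,e}$ be the stack of pairs $F\subset E$, where $E\in\mathcal B$ and $F$ is a subsheaf of type $(k,e)$. The forgetful map $q:\mathcal Q_{k,e}\to\mathcal B$ is a relative Quot scheme, hence proper. The stack of extensions of coherent sheaves on $C$ is a vector bundle stack over the smooth stack of pairs (subsheaf, quotient) [GHS, §3]. Hence $\mathcal Q_{k,e}$ is smooth, and
$$\dim\mathcal B-\dim\mathcal Q_{k,e}=\delta(k,e):=k(n-k)(g-1)+ne-kd .\tag{2}$$
The open substack $\mathcal Q^\circ_{k,e}$ of subbundles is a vector bundle stack over $\mathcal B_{k,e}\times\mathcal B_{n-k,d-e}$. A vector bundle stack has the cohomology of its base. Since $[E/F]=[E]-[F]$, (AB1) shows that
$$H^*(\mathcal B_{k,e})\otimes A\longrightarrow H^*(\mathcal Q^\circ_{k,e})\quad\text{is surjective.}\tag{3}$$

Let $K^0,K^1$ be vector bundles and put $R=\operatorname{rk}K^1-\operatorname{rk}K^0$. Let $\rho$ be the projection of the bundle of lines $\mathbb P(K^0)$, and put $\xi=c_1(\mathcal O(1))$. From $\rho_*\xi^{\operatorname{rk}K^0-1+i}=c_i(-K^0)$ we get
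$$\rho_*\big(\xi^{j-1}c_{\rm top}(K^1(1))\big)=c_{R+j}(K^1-K^0)\qquad(j\ge1).\tag{4}$$

**Lemma 2.1.** *Over $\mathbb Q$, $J(k,e,i)\subset J(k,e,j)$ for $1\le i\le j$.*

*Proof.* Put $K=K^1-K^0$. Tensoring $K^0$ and $K^1$ by a line bundle $L^{-1}$ replaces $\xi$ by $\xi+c_1(L)$ in (4), and leaves $K^1(1)$ unchanged. So
$$c_{R+j}(K\otimes L^{-1})=\sum_{i=1}^j\binom{j-1}{i-1}c_1(L)^{j-i}c_{R+i}(K).$$
Now pull $c_{R+j}(-\pi_!(F^\vee\otimes E))$ back along the tensor product map $B\mathbb G_m\times\mathcal B^{ss}_{k,e}\to\mathcal B^{ss}_{k,e}$, and take the coefficient of $c_1(L)^{j-i}$. ∎

## 3. Relations from Quot schemes

Let $(k,e)$ be destabilising. Define the $A$-linear map
$$\Pi_{k,e}:H^*(\mathcal B_{k,e})\otimes A\to A,\qquad \eta\mapsto q_*(\eta|_{\mathcal Q_{k,e}}).$$
Its image $P_{k,e}$ is an ideal. It is contained in $I$, because the image of $q$ misses $\mathcal B^{ss}$. Put $P_k=P_{k,e_k}$.

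Let $\mathcal H$ be the stack of triples $(x,F\subset\tilde F)$, where $x\in C$, the bundles $F$ and $\tilde F$ have types $(k,e)$ and $(k,e+1)$, and $\tilde F/F\cong\mathcal O_x$. On $\mathcal H$ there is an exact sequence
$$0\to\ell\to F_x\to\tilde F_x\to\tilde\ell\to0,\qquad \ell=\tilde F(-x)/F(-x)=\tilde\ell\otimes\Omega_C .$$
The stack $\mathcal H$ is the bundle of lines $\ell\subset F_x$ over $\mathcal B_{k,e}\times C$. It is also the bundle of quotient lines $\tilde\ell$ of $\tilde F_x$ over $\mathcal B_{k,e+1}\times C$. Let $h:\mathcal H\to\mathcal B_{k,e}$ and $\tilde h:\mathcal H\to\mathcal B_{k,e+1}$ be the projections. We use the same letters for their base changes.

**Lemma 3.1.** *For $\sigma\in H^*(\mathcal H)$,*
$$\Pi_{k,e+1}(\tilde h_*\sigma)=\Pi_{k,e}\Big(h_*\big(\sigma\, c_n(E_x\otimes\ell^{-1})\big)\Big).\tag{5}$$
*In particular $P_{k,e+1}\subset P_{k,e}$.*

*Proof.* The stack of flags $F\subset\tilde F\subset E$ is $\mathcal H\times_{\mathcal B_{k,e+1}}\mathcal Q_{k,e+1}$. A map $F\to E$ extends to $\tilde F$ exactly when it sends $\tilde F(-x)$ into $E(-x)$, that is, when $\ell\to E_x$ vanishes. The extension is then unique. This holds in families.

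So the stack of flags is the zero scheme of a section of $E_x\otimes\ell^{-1}$ on the smooth stack $\mathcal H\times_{\mathcal B_{k,e}}\mathcal Q_{k,e}$. It is smooth of codimension $\delta(k,e+1)-\delta(k,e)=n$, so its class is $c_n(E_x\otimes\ell^{-1})$. Both sides of (5) are therefore the pushforward of $\sigma$ from the stack of flags to $\mathcal B$.

The last assertion holds because $\tilde h_*$ is surjective: we have $\tilde h_*(\omega\,c_1(\tilde\ell)^{k-1})=1$. ∎

**Lemma 3.2.** $q_*H^*(\mathcal Q_{k,e})=P_{k,e}$.

*Proof.* For $t\ge0$, let $\mathcal H_t$ be the stack of inclusions $F\subset\tilde F$ of bundles of types $(k,e)$ and $(k,e+t)$. It is smooth and proper over $\mathcal B_{k,e+t}$, of relative dimension $kt$. So the stack
$$\mathcal Z_t=\mathcal H_t\times_{\mathcal B_{k,e+t}}\mathcal Q_{k,e+t}=\{F\subset\tilde F\subset E\}$$
is smooth of dimension $\dim\mathcal Q_{k,e}-t(n-k)$. The forgetful map $\nu_t:\mathcal Z_t\to\mathcal Q_{k,e}$ is proper. Its image is the locus where the torsion of $E/F$ has length at least $t$.

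Let $\mathcal Q^{\le t}$ be the open substack where this length is at most $t$. Its preimage $\mathcal Z_t^\circ$ is the locus where $\tilde F$ is the saturation of $F$. The map $\mathcal Z_t^\circ\to\mathcal Q^{\le t}$ is proper and injective. It is unramified because $\operatorname{Hom}(\tilde F/F,E/\tilde F)=0$. So it is a closed embedding, with complement $\mathcal Q^{\le t-1}$.

Moreover $\mathcal Z_t^\circ$ is a vector bundle stack over $\mathcal H_t\times\mathcal B_{n-k,d-e-t}$. As in (3), it follows that $H^*(\mathcal Z_t)\to H^*(\mathcal Z_t^\circ)$ is surjective.

By (3) and the successive Gysin sequences, every class on $\mathcal Q_{k,e}$ has the form $\eta+\sum_{t\ge1}\nu_{t*}\zeta_t$, with $\eta\in H^*(\mathcal B_{k,e})\otimes A$ and $\zeta_t\in H^*(\mathcal Z_t)$. The process terminates because the codimensions $t(n-k)$ tend to infinity. Hence
$$q_*H^*(\mathcal Q_{k,e})\subset P_{k,e}+\sum_{t\ge1}q_*H^*(\mathcal Q_{k,e+t}).$$
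In a fixed degree of $A$, the left side vanishes for $e\gg0$ by (2). Descending induction on $e$ and Lemma 3.1 finish the proof. ∎

**Lemma 3.3.** $I=P_1+\dots+P_{n-1}$.

*Proof.* Order the destabilising types first by slope and then by rank. Each has finitely many predecessors. Let $\mathcal S_{k,e}$ be the locus of bundles whose maximal destabilising subbundle has type $(k,e)$. The union $\mathcal U_{k,e}$ of $\mathcal B^{ss}$ and all $\mathcal S_{k',e'}$ with $(k',e')\le(k,e)$ is open.

For $E\in\mathcal U_{k,e}$, any subsheaf $F$ of type $(k,e)$ is the maximal destabilising subbundle, and $\operatorname{Hom}(F,E/F)=0$. So over $\mathcal U_{k,e}$ the map $q$ is a closed embedding with image $\mathcal S_{k,e}$. Its normal bundle is $\operatorname{Ext}^1(F,E/F)$. Its source is the part of $\mathcal Q_{k,e}^\circ$ where $F$ is semistable and $\mu_{\max}(E/F)<e/k$. By (3) and (AB2), $H^*(\mathcal B_{k,e})\otimes A$ surjects onto $H^*(\mathcal S_{k,e})$.

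By the Gysin sequence, a class that vanishes on $\mathcal U_{k,e}\smallsetminus\mathcal S_{k,e}$ therefore agrees on $\mathcal U_{k,e}$ with an element of $P_{k,e}\subset P_k$. Start with a homogeneous class in $I$ and subtract such elements in turn. We reach a class that vanishes outside a closed substack of arbitrarily large codimension, and such a class is zero. ∎

## 4. Raising the degree gives decomposable relations

In this section the coefficients are $\mathbb Q$, the type $(k,e)$ is destabilising, and $\mathfrak m=A^{>0}$.

**Proposition 4.1.** $P_{k,e+1}\subset\mathfrak m\,P_{k,e}$.

*Proof.* The plan is to find classes $\sigma$ for which the right side of (5) lies in $\mathfrak mP_{k,e}$, and then to show that their images $\tilde h_*\sigma$ span $H^*(\mathcal B_{k,e+1})$.

**Step 0: notation.** Shift all Chern roots by $-\mu\omega$. Let $y_1,\dots,y_k$ and $u_1,\dots,u_k$ be the shifted roots of $F$ and $\tilde F$. Put
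$$\phi(t)=\prod_i(t-y_i),\quad \psi(t)=\prod_i(t-u_i),\quad p_a=\sum_iy_i^a,\quad\tilde p_a=\sum_iu_i^a .$$
On $\mathcal H$, put $y=c_1(\ell)-\mu\omega$ and $u=c_1(\tilde\ell)-\mu\omega$. Then $y=u+\kappa$, where $\kappa=(2g-2)\omega$. Let $\theta(t)$ be the monic polynomial whose roots are the shifted roots of $F_x/\ell$. On $\mathcal H$ we have
$$\phi(t)=(t-y)\theta(t),\qquad\psi(t)=(t-u)\theta(t).\tag{6}$$

Let $\Delta\subset\mathcal H\times C$ be the graph of $x$. Then $[F]=[\tilde F]-[\tilde\ell]+[\tilde\ell(-\Delta)]$. The Whitney formula, together with (6) along $\Delta$, gives
$$\phi(t)=\psi(t)+\Delta\,\theta(t)\qquad\text{on }\mathcal H\times C.\tag{7}$$

Write $[t^{-1}]$ for the coefficient of $t^{-1}$ in an expansion at $t=\infty$. For a polynomial $f$ with coefficients from $\mathcal B_{k,e}\times C$, respectively $\mathcal B_{k,e+1}\times C$, the projective bundle formula reads
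$$h_*f(y)=(-1)^{k-1}\int_C[t^{-1}]\frac{f}{\phi},\qquad \tilde h_*f(u)=\int_C[t^{-1}]\frac f\psi .\tag{8}$$

On any ring $H^*(T)\otimes H^*(C)$, let $D$ be the derivation that multiplies $H^*(T)\otimes H^j(C)$ by $j$. For $\gamma\in H^j(C)$ we have $\int_C\gamma\,D\alpha=(2-j)\int_C\gamma\alpha$. Differentiating $\log\phi$ gives
$$[t^{-1}]\frac{t^a\phi'}{\phi}=p_a,\qquad [t^{-1}]\frac{t^aD\phi}{\phi}=-\frac{Dp_{a+1}}{a+1},\tag{9}$$
where $\phi'=d\phi/dt$. The same formulas hold for $\psi$ and $\tilde p_a$.

**Step 1: syzygies.** Modulo $\mathfrak m$ we have $c(E)\equiv1+d\omega$, and hence
$$c_n(E_x\otimes\ell^{-1})\equiv(-y)^n.\tag{10}$$
For $a\ge0$ and $\gamma\in H^j(C)$ with $j\in\{0,1\}$, define
$$s_{\gamma,a}=\gamma\,y^a\Big((2-j)\,y\,\phi'(y)+(n+a+1)(D\phi)(y)\Big)\in H^*(\mathcal H).$$
By (8) and (9),
$$h_*(y^ns_{\gamma,a})=\pm\int_C\gamma\big((2-j)p_{n+a+1}-Dp_{n+a+1}\big)=0 .$$
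Let $V\subset H^*(\mathcal B_{k,e+1})$ be the span of all classes $\tilde h_*(s_{\gamma,a}\,\eta)$ with $\eta\in H^*(\mathcal B_{k,e})$. By (5), (10) and the projection formula, $\Pi_{k,e+1}(V)\subset\mathfrak mP_{k,e}$. It remains to prove that $V=H^*(\mathcal B_{k,e+1})$.

**Step 2: rewriting in terms of $\tilde F$.** The diagonal class of $C$ is $\omega\otimes1+\Delta_{1,1}+1\otimes\omega$, and its middle Künneth component $\Delta_{1,1}$ restricts to $-2g\omega$ on the diagonal. So $D\Delta$ restricts to $(2-2g)\omega=-\kappa$. Apply $D$ to (7) and restrict to the graph of $x$. This gives $D\phi=D\psi-\kappa\theta$ on $\mathcal H$.

We have $\kappa^2=0$ and $\kappa\,D\psi=0$. By (6) we also have $\phi'(y)=\theta(y)$, $\psi'(u)=\theta(u)$ and $\psi''(u)=2\theta'(u)$. Therefore
$$\phi'(y)=\psi'(u)+\tfrac12\kappa\,\psi''(u),\qquad (D\phi)(y)=(D\psi)(u)-\kappa\,\psi'(u).\tag{11}$$

**Step 3: reduction to weight zero.** The classes $\tilde p_a(\gamma)=\int_C\gamma\,\tilde p_a$, with $a\geq1$ and $\gamma$ homogeneous, generate $H^*(\mathcal B_{k,e+1})$. Assign

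* weight $2-\deg\gamma$ to $\tilde p_a(\gamma)$,
* weight $0$ to $u$,
* weight $-j$ to a class of degree $j$ on any copy of $C$.

Say that a class on $\mathcal B_{k,e+1}$, on $\mathcal H$, or on the product of either with $C$, has *weight $\le w$* if it is a linear combination of monomials of total weight at most $w$.

The coefficients of $\psi$, $D\psi$ and $\theta$ have weight $\le0$, and $\Delta$ has weight $\le-2$. Integration over $C$ raises weight by at most $2$. By (8), so does $\tilde h_*$.

Let $\tilde\eta$ be a monomial of weight $w$ in the $\tilde p_a(\gamma)$, and let $\eta$ be the same monomial formed from $F$. By (7), the class $\eta-\tilde\eta$ on $\mathcal H$ has weight $\le w-2$. By (11), $s_{\gamma,a}$ differs by a class of weight $\le-j-2$ from
$$\gamma\,u^a\Big((2-j)\,u\,\psi'(u)+(n+a+1)(D\psi)(u)\Big),$$
which has weight $\le -j$. Applying (8) and (9), we get
$$\tilde h_*(s_{\gamma,a}\,\eta)=\pm\frac{n(2-j)}{a+1}\,\tilde p_{a+1}(\gamma)\,\tilde\eta+(\text{a class of weight}\le w-j).$$
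The displayed monomial has weight $w+2-j$, and every monomial of positive weight has this form. By induction on weight, it suffices to show that $V$ contains all monomials of weight zero. These are polynomials in the Chern classes of $\tilde F_o$.

**Step 4: weight zero.** Put $s=s_{1,0}$. By (11),
$$s=2u\psi'(u)+(n+1)(D\psi)(u)+\kappa\big(u\psi''(u)-(n-1)\psi'(u)\big).$$
Since $\int_C\tilde p_1=e+1-k\mu$, formulas (8) and (9) give
$$\tilde h_*s=-2n(e+1-k\mu)+(2g-2)\big(k(k-1)-(n-1)k\big)=-2\delta(k,e+1).$$

Let $\tilde\eta$ be a polynomial of cohomological degree $2b$ in the Chern classes of $\tilde F_o$, and let $\eta$ be the same polynomial for $F_o$. Restricting (7) to $\mathcal H\times\{o\}$ gives $\phi_o=\psi_o+\omega\theta$. Regard $\tilde\eta$ as a function of the coefficients of $\psi_o$. As $\omega^2=0$, the difference $\eta-\tilde\eta$ is $\omega$ times the derivative of $\tilde\eta$ in the direction $\theta$.

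Now $\omega s=2\omega\,u\psi'(u)$. Writing $u_i$ also for the roots of $\psi_o$, we obtain
$$\tilde h_*\big(\omega s\,\theta(t)\big)=2\sum_iu_i\prod_{i'\ne i}(t-u_{i'})=-2\sum_iu_i\frac{\partial\psi_o(t)}{\partial u_i}.$$
By the chain rule and Euler's identity, $\tilde h_*(s(\eta-\tilde\eta))=-2b\,\tilde\eta$. Hence
$$\tilde h_*(s\,\eta)=-2\big(\delta(k,e+1)+b\big)\,\tilde\eta .$$
Since $\delta(k,e+1)>0$, we conclude that $\tilde\eta\in V$. ∎

Put $z=c_1(F_o)/k$. Let $\Lambda\subset H^*(\mathcal B_{k,e})$ be the subalgebra generated by the Künneth components of the Chern classes of the formal twist $F\otimes(\det F_o)^{-1/k}$. Then $H^*(\mathcal B_{k,e})=\Lambda[z]$. The classes in $\Lambda$ do not change when a family $F$ is tensored by a line bundle from its base.

**Proposition 4.2.** *The ideal $P_{k,e}$ is generated by the subspaces $\Pi_{k,e}(\Lambda z^i)$ with $0\le i<n-k$.*

*Proof.* Take $\sigma=\eta\in H^*(\mathcal B_{k,e})$ in (5). By (10) and Proposition 4.1,
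$$\Pi_{k,e}(\eta\cdot h_*y^n)\in\mathfrak mP_{k,e}.$$
By (8), $h_*y^n$ is, up to sign, the integral over $C$ of the complete symmetric polynomial of degree $n-k+1$ in the $y_i$. It has cohomological degree $2(n-k)$.

To find its coefficient of $z^{n-k}$, work modulo $\Lambda^{>0}$. This amounts to setting every $y_i$ equal to $z+(e/k-\mu)\omega$, which gives
$$\int_C\binom n{k-1}\big(z+(e/k-\mu)\omega\big)^{n-k+1}=\binom nk(e-k\mu)\,z^{n-k}.$$
The coefficient is nonzero, so we may divide by $h_*y^n$ with remainder in $\Lambda[z]$. Thus the stated subspaces span $P_{k,e}/\mathfrak mP_{k,e}$. The graded Nakayama lemma finishes the proof. ∎

## 5. From Quot schemes to Chern classes

### 5.1 Approximation by a variety

It suffices to prove inclusions of ideals in degrees at most an arbitrary bound $i_0$. Only finitely many destabilising types satisfy $2\delta(k,e)\le i_0$. Choose an open substack $\mathcal B'\subset\mathcal B$ of finite type whose complement has codimension $>i_0$, and such that the preimage of the complement in $\mathcal Q_{k,e}$ has codimension $>i_0$ for each of these types. Impose the same condition for $E^\vee$.

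This is possible by (AB2). Indeed, the strata $\mathcal Z^\circ_t$ in the proof of Lemma 3.2 have codimension $t(n-k)$, and are smooth and of finite type over $\mathcal B_{k,e+t}\times\mathcal B_{n-k,d-e-t}$.

Write $\mathcal B'$ as the quotient of an open subscheme of a Quot scheme by a general linear group. Let $X\to\mathcal B'$ be a finite-dimensional Borel construction as in [EG]. Thus $X$ is a smooth quasi-projective variety, open in a vector bundle over $\mathcal B'$, with complement of codimension $>i_0$ in every fibre.

The scheme $Q_{k,e}=\mathcal Q_{k,e}\times_{\mathcal B}X$ is smooth, and it is projective over $X$. In degrees at most $i_0$ we have $H^*(X)=A$ and, by Lemmas 3.1 and 3.2,
$$q_*H^*(Q_{k,e})=P_{k,e}\subset P_k\qquad\text{for every destabilising }(k,e).\tag{12}$$
For the rest of this section we work in these degrees. We use the cycle map to Borel–Moore homology, which is compatible with proper pushforward and with Chern classes [Fu, §19.1].

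### 5.2 Lifting cycles

**Lemma 5.1.** *Let $W\to X$ be proper, and let $S\subset\{1,\dots,n-1\}$. Suppose that at every point of the scheme $W$, the bundle $E$ has a destabilising subsheaf that is defined over the residue field and has rank in $S$. Then for every algebraic cycle $Z$ on $W\times C^a$ and every $\beta\in H^*(C^a)$, the pushforward of $\beta\cap[Z]$ to $X$ lies in $\sum_{k\in S}P_k$.*

*Proof.* We may assume that $Z$ is a subvariety. By hypothesis its generic point lifts to some $Q_{k,e}$ with $k\in S$ and $(k,e)$ destabilising. The closure $\tilde Z\subset Z\times_XQ_{k,e}$ of the lift is proper and birational over $Z$. So we may push forward $\beta\cap[\tilde Z]$ instead. That pushforward factors through the smooth scheme $Q_{k,e}$, and (12) applies. ∎

By (AB1), every class in $H^*(\mathcal B_{k,e})$ is a sum of classes
$$\int_{C^a}\beta\cdot\tau(F).\tag{13}$$
Here $\beta\in H^*(C^a)$, and $\tau(F)$ is a polynomial in the Chern classes of $\pi_!F$ and of the $a$ pullbacks of $F$ to $\mathcal B_{k,e}\times C^a$.

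**Corollary 5.2.** $P_k=P^\vee_{n-k}$.

*Proof.* At each point of $Q_{k,e_k}$, the subsheaf $(E/F)^\vee\subset E^\vee$ has rank $n-k$ and degree at least $e_k-d=e^\vee_{n-k}$. Apply Lemma 5.1 for $E^\vee$ to the cycles $\tau(F)\cap[Q_{k,e_k}\times C^a]$. By (13) this gives $P_k\subset P^\vee_{n-k}$. The reverse inclusion follows by symmetry. ∎

### 5.3 The comparison

Put $P_{<k}=P_1+\dots+P_{k-1}$.

**Proposition 5.3.** *Let $(k,e)$ be destabilising.*

*(i) Over $\mathbb Z$, $\ P_{k,e}\subset\sum_{j\ge1}J(k,e,j)+P_{<k}$.*

*(ii) Over $\mathbb Q$, $\ \Pi_{k,e}(\Lambda z^i)\subset J(k,e,i+1)+P_{<k}$ for all $i\ge0$.*

*Proof.* Consider pairs $(F,\lambda)$, where $F$ has type $(k,e)$ and $\lambda\subset F_o$ is a line. Call a pair *stable* if $F$ is semistable and no proper subbundle of slope $e/k$ contains $\lambda$ in its fibre. This is parabolic stability for a small positive weight on $\lambda$, and it coincides with parabolic semistability.

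Stable pairs therefore have a smooth projective moduli space $N$ of dimension $k^2(g-1)+k$ [MS, Se]. Their automorphisms are scalars, which act trivially on $F\otimes\lambda^{-1}$. So $N$ carries a universal pair $(G,\lambda_G)$ with $\lambda_G$ trivial. The bundle $G$ defines a map $N\to\mathcal B^{ss}_{k,e}$.

**Two compactifications.** Represent $\pi_!(G^\vee\otimes E)$ on $N\times X$ by a complex of vector bundles $K^0\to K^1$. Let $Y\subset\mathbb P(K^0)$ be the zero scheme of $\mathcal O(-1)\to K^1$. It is projective over $X$, and it represents the functor of *stable* pairs $(F,\lambda)$ with a fibrewise *nonzero* map $F\to E$. Its universal pair is
$$F=G\otimes\mathcal O(-1),\qquad\lambda=\mathcal O(-1).$$
Let $[Y]^{\rm vir}$ be the localised top Chern class of $K^1(1)$ [Fu, §14.1]. Its dimension is
$$\dim X+\dim N-R(k,e)-1=\dim X-\delta(k,e)+k-1 .$$

Let $Y'=\mathbb P(F_o)\to Q_{k,e}$. It is also projective over $X$, and it represents the functor of *arbitrary* pairs with a fibrewise *injective* sheaf map $F\to E$. It is smooth of the dimension just computed.

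The locus $U$ where the pair is stable and the map is injective is an open subscheme of both $Y$ and $Y'$. It is smooth of the expected dimension, so $[Y]^{\rm vir}|_U=[U]$.

**The boundaries.** Both boundaries satisfy the hypothesis of Lemma 5.1 with $S=\{1,\dots,k-1\}$.

* At a point of $Y\smallsetminus U$, take the image of $F\to E$. Its rank is strictly between $0$ and $k$. Its slope is at least $e/k$, because $F$ is semistable.
* At a point of $Y'\smallsetminus U$, take the first step of the parabolic Harder–Narasimhan filtration of $(F,\lambda)$. It is a proper nonzero subbundle of $F$ of slope at least $e/k$. By uniqueness it is defined over the residue field.

**Comparison.** Put $\xi=-c_1(\lambda)$ on both spaces. We claim that for every $\alpha\in H^*(\mathcal B_{k,e})[\xi]$,
$$(Y'\to X)_*\big(\alpha\cap[Y']\big)\equiv(Y\to X)_*\big(\alpha\cap[Y]^{\rm vir}\big)\pmod{P_{<k}}.\tag{14}$$
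By (13) we may take $\alpha=\xi^b\int_{C^a}\beta\,\tau(F)$. Consider the Chow classes
$$Z=\xi^b\tau(F)\cap\big([Y]^{\rm vir}\times[C^a]\big),\qquad Z'=\xi^b\tau(F)\cap[Y'\times C^a].$$
They agree on $U\times C^a$. Let $\Gamma$ be the closure of $U$ in $Y\times_XY'$, and extend the common restriction to a cycle $\tilde Z$ on $\Gamma\times C^a$.

Both projections from $\Gamma$ are proper and are isomorphisms over $U$. By the localisation sequence for Chow groups, $Z$ and $Z'$ differ from the two pushforwards of $\tilde Z$ by cycles on $(Y\smallsetminus U)\times C^a$ and $(Y'\smallsetminus U)\times C^a$ respectively. Lemma 5.1 now gives (14).

On $\mathbb P(K^0)$, the class $\alpha$ of the pair $(G\otimes\mathcal O(-1),\mathcal O(-1))$ is pulled back from $N\times B\mathbb G_m$. So it can be written as $\sum_{j\ge1}\alpha_j\xi^{j-1}$ with $\alpha_j\in H^*(N)$. By (4), the right side of (14) equals
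$$\sum_{j\geq1}\int_N\alpha_j\;c_{R(k,e)+j}\big(-\pi_!(G^\vee\otimes E)\big).$$
The $j$-th term lies in $J(k,e,j)$: up to sign, it is the slant product with the image of $\alpha_j\cap[N]$ in $H_*(\mathcal B^{ss}_{k,e})$.

For (i), take $\alpha=\eta\,\xi^{k-1}$ with $\eta\in H^*(\mathcal B_{k,e})$. The left side of (14) is then $\Pi_{k,e}(\eta)$.

For (ii), take $\alpha=\eta\,z^i(\xi+z)^{k-1}$ with $\eta\in\Lambda$. The left side of (14) is $\Pi_{k,e}(\eta z^i)$. On $\mathbb P(K^0)$ we have $\eta(F)=\eta(G)$ and $z(F)=z(G)-\xi$, so
$$\alpha=\eta(G)\,\big(z(G)-\xi\big)^i\,z(G)^{k-1}.$$
Only terms with $j\le i+1$ occur, and Lemma 2.1 finishes the proof. ∎

### 5.4 Proof of Theorem A

Let $J_k$ denote $J(k,e_k,n-k)$ over $\mathbb Q$, and $\sum_{j\geq 1}J(k,e_k,j)$ over $\mathbb Z$. Then
$$P_k\subset J_k+P_{<k}.$$
Over $\mathbb Z$ this is Proposition 5.3(i). Over $\mathbb Q$ it follows from Propositions 4.2 and 5.3(ii) and Lemma 2.1.

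By induction, $P_1+\dots+P_m\subset J_1+\dots+J_m$. The same statement for $E^\vee$, combined with Corollary 5.2, gives
$$P_{m+1}+\dots+P_{n-1}=P^\vee_1+\dots+P^\vee_{n-1-m}\subset J_1^\vee+\dots+J^\vee_{n-1-m}.$$
All the $J_k$ and $J_k^\vee$ lie in $I$, so Lemma 3.3 completes the proof. ∎

## 6. Proof of Theorem B

For (i) and (ii) the coefficients are $\mathbb Q$. Put $e=e_k$, $l=n-k$ and $\varepsilon=e-k\mu\in(0,1]$. For a sheaf $G$, write $\deg_\mu G=\deg G-\mu\operatorname{rk}G$.

**A test family.** We use a classical dimension count (cf. [La]). Consider bundles $B$ of rank $r$ and fixed degree. By (2), applied in rank $r$, those having a subsheaf $G$ of given rank $0<a<r$ and given degree form a closed substack of codimension at least
$$a(r-a)(g-1)+r\deg_\mu G-a\deg_\mu B.\tag{15}$$
For fixed $a$, these substacks shrink as $\deg G$ grows.

In $\mathcal B_{k,e}$, the condition $\deg_\mu G>0$ makes (15) strictly larger than $a\big((k-a)(g-1)-\varepsilon\big)\ge0$. So there is a bundle $F_0$ of type $(k,e)$ with no such subsheaf of rank $<k$. Since $\varepsilon\le1$, *every* proper subsheaf of $F_0$ has $\deg_\mu\le0$.

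Let $\mathcal V\subset\mathcal B_{l,d-e}$ be the open substack of bundles $B$ all of whose nonzero subsheaves have $\deg_\mu\le-\varepsilon$. The condition is automatic for subsheaves of rank $l$. For $0<a<l$, the condition $\deg_\mu G>-\varepsilon$ makes (15) strictly larger than $(l-a)\big(a(g-1)-\varepsilon\big)$. This number is nonnegative, so $\mathcal V\neq\emptyset$. If $g\ge3$, it is at least $(l-a)a\ge l-1$, so the complement of $\mathcal V$ has codimension at least $l$. Hence
$$H^i(\mathcal V)=H^i(\mathcal B_{l,d-e})\qquad\text{for } i\le2l-2,\text{ if }g\ge3.\tag{16}$$

Let $T=B\mathbb G_m\times\mathcal V$, and let $L$ be the universal line bundle on $B\mathbb G_m$. Map $T$ to $\mathcal B$ by the family
$$E=(F_0\otimes L)\oplus B .$$
The class $z$ of the family $F_0\otimes L$ is $c_1(L)$, and $H^*(T)=H^*(\mathcal V)[z]$.

In each member $F_0\oplus B$, the only subsheaf with $\deg_\mu>0$ is $F_0$. Indeed, a subsheaf with nonzero image in $B$ has $\deg_\mu\le\varepsilon-\varepsilon=0$.

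**The ideal $\Sigma_k$ vanishes on $T$.** Let $E$ be a member of the family, and let $G$ be semistable.

* Suppose $G$ has rank $\le k$ and slope $>\mu$. A nonzero map $G\to E$ has image $F_0$, so it is an isomorphism onto $F_0$.
* Suppose $G$ has rank $<l$ and slope $>-\mu$. A nonzero map $G\to E^\vee$ would give a nonzero map $E\to G^\vee$. Its kernel would have $\deg_\mu>0$ and rank $>k$, which is impossible.

So all the virtual bundles defining $\Sigma_k$ become vector bundles over $T$, and $\Sigma_k|_T=0$.

Let $\mathbf e\in H^*(T)$ be the Euler class of $\operatorname{Ext}^1(F_0\otimes L,B)$. Its leading term in $z$ is $(-z)^{\delta(k,e)}$, so it is not a zero divisor. The map $T\to\mathcal B$ factors through $\mathcal S_{k,e}$. The proof of Lemma 3.3 and the self-intersection formula give
$$\Pi_{k,e}(z^{l-1})|_T=\mathbf e\,z^{l-1}\ne0.\tag{17}$$
Since $\Pi_{k,e}(z^{l-1})\in I$, this proves (i).

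**The restriction of $J(k,e,j)$.** Let $G$ be the universal bundle of $\mathcal B^{ss}_{k,e}$, and represent $\pi_!(G^\vee\otimes F_0)$ by $K^0\to K^1$. Since $\operatorname{Hom}(G,B)=0$, the spaces $\operatorname{Ext}^1(G,B)$ form a vector bundle $W$. Apply (4) to $K^0\otimes L$ and $(K^1\otimes L)\oplus W$. With $\mathcal O(1)$ and $\xi$ referring to $\mathbb P(K^0)$, we get
$$c_{R(k,e)+j}\big(-\pi_!(G^\vee\otimes E)\big)=\rho_*\Big((\xi-z)^{j-1}\,c_{\rm top}\big(K^1(1)\big)\,c_{\rm top}\big(W\otimes L^{-1}(1)\big)\Big).$$

The class $c_{\rm top}(K^1(1))$ is pushed forward from the zero scheme of $\mathcal O(-1)\to K^1$. On that zero scheme the universal map $G\otimes\mathcal O(-1)\to F_0$ is an isomorphism, so $W\otimes L^{-1}(1)$ restricts to $\operatorname{Ext}^1(F_0\otimes L,B)$. By the projection formula, the last factor may be replaced by $\mathbf e$.

The Chern class is thus $\mathbf e$ times a polynomial in $z$ of degree $<j$, with coefficients in $H^*(\mathcal B^{ss}_{k,e})$. Hence
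$$J(k,e,j)|_T\subset\mathbf e\sum_{0\le i<j}z^i\,A|_T.\tag{18}$$

**Proof of (ii).** If $j\ge l$, the equality $\Sigma_k+J(k,e,j)=I$ follows from Theorem A(i) with $m=k$ and Lemma 2.1.

Suppose the equality holds with $j<l$. Combining (17) and (18) and cancelling $\mathbf e$, we get
$$z^{l-1}=\sum_{i<l-1}x_iz^i\quad\text{in }H^{2l-2}(T),\qquad x_i\in\mathfrak m.\tag{19}$$
By (16), this identity already holds in $H^*(\mathcal B_{l,d-e})[z]$.

Consider the class
$$v=\frac{1+d\omega}{c(F_0\otimes L)}\in\mathbb Q[z]/(z^l)\otimes H^*(C).$$
Its component $v_i$ of degree $2i$ vanishes for $i>l$, and $\int_Cv_1=d-e$. By the freeness in (AB1), there is a $\mathbb Q[z]$-algebra homomorphism
$$H^*(\mathcal B_{l,d-e})[z]\to\mathbb Q[z]/(z^l)$$
that sends $c(B)$ to $v$. It sends $c(E)$ to $1+d\omega$, so it kills the image of $\mathfrak m$. It does not kill $z^{l-1}$. This contradicts (19), and proves (ii).

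**Proof of (iii).** The coefficients are now $\mathbb Z$. The ring $A/I=H^*(\mathcal M(n,d)\times B\mathbb G_m)$ is finitely generated, and $I\subset A^{>0}$. If $I$ were generated in bounded degree, then $A$ would be a finitely generated ring.

However, $A$ surjects onto $H^*(\Omega SU(n))$ [AB, §2]. That ring in turn surjects onto $H^*(\Omega SU(2))$, because the fibrations $\Omega SU(r-1)\to\Omega SU(r)\to\Omega S^{2r-1}$ involve only even cohomology. The ring $H^*(\Omega SU(2))=H^*(\Omega S^3)$ is a divided power algebra on one generator, which is not finitely generated as a ring. This contradiction proves (iii). ∎
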